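\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caI}{{\mathcal I}}
\newcommand{\caS}{{\mathcal S}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\sfS}{{\mathsf S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\RIm}{Im}

\title{A half-chain index for quantum spin chains with a charge gap,
and the quantization of magnetization plateaux}
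\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider translation invariant quantum spin chains in which only the
excitations charged under an on-site symmetry are assumed to be gapped.
We show that in a pure ground state this symmetry is implemented on the half
chain, although the split property may fail.
The underlying estimate proves the Oshikawa--Yamanaka--Affleck quantization
condition for magnetization plateaux, with no assumption on neutral excitations.
It also gives an index of gapless symmetry protected topological phases, and a
Lieb--Schultz--Mattis theorem for the charge gap.
\end{abstract}

\section{Introduction}

The quantization condition for magnetization plateaux was proposed by Oshikawa,
Yamanaka and Affleck \cite{OYA}.
It concerns a spin $S$ chain which conserves the total magnetization.
Suppose that the magnetization per site keeps the value $m$ while the magnetic
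field varies over an interval. The condition says that
\begin{equation}\label{oya}
\ell\,(S-m)\in\bbZ ,
\end{equation}
where $\ell$ is the period of the ground state.
For lattice fermions it says that an incompressible chain at fractional filling
has to break translation symmetry.

What has been proved is a different statement.
The twist of Lieb, Schultz and Mattis \cite{LSM,AL} shows that there are
excitations of arbitrarily low energy when \eqref{oya} fails \cite{OYA,Ta1}.
These excitations have the \emph{same} magnetization as the ground state.
A plateau, on the other hand, is a gap for the excitations which \emph{change}
the magnetization. We call this a charge gap.
A charge gap can coexist with gapless neutral excitations, as in the half-filled
Hubbard chain, so the twist does not rule out a plateau.
In \cite{OYA} the missing step is supplied by bosonization.
To our knowledge it has remained without proof.

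The same difficulty appears for symmetry protected topological (SPT) phases.
Ogata \cite{O} defined the SPT index of a unique gapped ground state through the
action of the symmetry on the von Neumann algebra of the half chain, and proved
its stability.
The same action yields Lieb--Schultz--Mattis theorems for discrete groups
\cite{M1,OT,OTT}.
Later work established completeness of the index \cite{KSY,DFC} and its relation
to the twist \cite{Ta2}.
In all of this work the ground state has the split property, which Matsui derived
from the full spectral gap \cite{M2}.
Physicists have meanwhile found \emph{gapless} SPT phases, in which a normal
subgroup $N$ of the symmetry group $G$ acts only on gapped degrees of freedom
\cite{SPV,VTJP,TVV,WP}.
There the split property is not available, and neither is quasi-adiabatic
continuation. We are not aware of a proof that these phases are distinct.

In this paper we settle both questions for finite range translation invariant
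interactions. In the second one we assume that the mean entropy varies
continuously along paths, for instance that it vanishes.

Our starting point is the idea of \cite{O}: one cuts the chain, applies the
symmetry to one half, and uses quasi-equivalence to obtain operators whose algebraic
relations give an index.
For this the half-chain algebra does not have to be of type I.
It is enough that the automorphisms coming from $N$ are inner on it.
Our main technical result, Theorem~\ref{main}, implies that a charge gap for $N$
guarantees this.

Let us explain how the gap is used.
We have to show that a domain wall of $N$ cannot be detected from outside a
collar of width $r$ around it.
A charge gap gives exponential decay of two-point functions of charged operators.
This is not sufficient, because the wall might be detected by a joint observable
of the two sides.
We first observe that the decay holds for joint observables too, if they are
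measured in the Haagerup norm.
We then show that the wall can be tested with observables whose Haagerup norm is
at most exponential in the mutual information between the collar and the region
where the symmetry acts.
For every translation invariant state this mutual information is $o(r)$.
Hence the exponential decay wins.

Several ingredients come from earlier work.
The Gaussian filter is that of \cite{HK,NS}.
The competition between exponential decay and sublinear entropy is the mechanism of
Brand\~ao and Horodecki \cite{BH}, who assume decay of all correlations.
Lemma~\ref{smooth} is a form of a lemma of Datta and Renner \cite{DR}.
The algebraic form of our index is Jones's characteristic invariant \cite{J}, and
such data also appear in the classification proposed in \cite{WP}.
The approximation of an index by local unitaries is used in \cite{KSY}.
For fully gapped chains, the existence of a disorder parameter was proved by Levin
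\cite{L}.
The passage from bounded charge fluctuations to translation symmetry breaking is
due to Aizenman, Goldstein and Lebowitz \cite{AGL}.

For spin chains in a magnetic field our result reads as follows.

\begin{cor}\label{intro}
Consider a spin $S$ chain with a translation invariant finite range interaction
which conserves the total $S^3$. Suppose that its magnetization curve has a plateau
at the value $m$.
\begin{enumerate}
\item If a pure ground state on the plateau has period $\ell$, then
$\ell(S-m)\in\bbZ$. In particular, $S-m\in\bbZ$ if the ground state is unique.
\item If $S-m\notin\bbZ$, then every ergodic translation invariant ground state on
the plateau has long-range order with wave number $2\pi(S-m)$.
\end{enumerate}
\end{cor}

See Section~\ref{sec:gap} for the definitions.
We obtain two further consequences.
First, let a chain with half-odd-integer spin be invariant under translations and
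under the $\pi$-rotations about the three axes, and let its ground state be unique.
Then for each of these rotations there are excitations of arbitrarily low energy
which are odd under it. The theorems of \cite{AL,OT,OTT} do not give the charge of
the low-lying states.
Second, the critical Ising chain and its decorated version from \cite{SPV} belong
to different phases, although both are gapless.

The paper is organized as follows.
In Section~\ref{sec:index} we introduce the index for states which screen $N$.
In Section~\ref{sec:gap} we state the results on Hamiltonians with a charge gap.
The properties of the index are proved in Section~\ref{sec:pfindex}, the main
estimate in Section~\ref{sec:pfmain}, and the quantization of plateaux in
Section~\ref{sec:pfplateau}.
In Section~\ref{sec:ising} we compute the index for critical Ising chains.
Three lemmas are proved in Appendix~\ref{app}.

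\section{The half-chain index}\label{sec:index}

We use the standard setting of quantum spin chains \cite{BR1,BR2}.
Each site of $\bbZ$ carries the Hilbert space $\bbC^d$.
For $\Lambda\subset\bbZ$, let $\caA_\Lambda$ be the $C^*$-algebra of observables in
$\Lambda$. We set $\caA=\caA_\bbZ$ and $\caA_R=\caA_{[0,\infty)}$.
The translation by $x\in\bbZ$ is denoted by $\zeta_x$.

Let $G$ be a compact group, $N$ a closed normal subgroup, and $u$ a continuous
projective unitary representation of $G$ on $\bbC^d$.
For a finite set $I$ we put $u_I(g)=\bigotimes_{x\in I}u(g)$.
The automorphism $\beta_g$ of $\caA$ acts as $\Ad u(g)$ on every site.
The automorphism $\beta^R_g$ of $\caA$ acts as $\Ad u(g)$ on the sites $x\ge0$ and
trivially on the others.

Given a state $\omega$ with GNS triple $(\caH,\pi,\Omega)$, we write $A$ for
$\pi(A)$. If $\omega$ is invariant under $\beta_g$, then $U_g$ is the unitary
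defined by $U_gA\Omega=\beta_g(A)\Omega$.
If $\omega$ is translation invariant, then $T$ is the unitary defined by
$TA\Omega=\zeta_1(A)\Omega$.

The following property takes the place of the split property.

\begin{defn}
For a state $\omega$ on $\caA$ and an integer $r\ge1$, set
\[
\delta_r(\omega)=\sup_{n\in N}
\bigl\|(\omega\circ\beta^R_n-\omega)|_{\caA_{\bbZ\setminus[-r,-1]}}\bigr\| .
\]
We say that $\omega$ \emph{screens} $N$ if $\delta_r(\omega)\to0$ as $r\to\infty$.
\end{defn}

In the rest of this section $G$ is finite, and we write $n^g=gng^{-1}$.
Pairs of functions $\lambda:G\times N\to\bbT$, $\mu:N\times N\to\bbT$ form an
abelian group under pointwise multiplication.
Let $\mathcal C(G,N)$ be its quotient by the subgroup of pairs of the form
\begin{equation}\label{rephase}
\lambda(g,n)=\frac{b(n)}{b(n^g)},\qquad \mu(n,k)=\frac{b(n)b(k)}{b(nk)},
\qquad b:N\to\bbT .
\end{equation}
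A projective representation $v$ of $G$ determines a pair by
\[
v(g)v(n)v(g)^*=\lambda(g,n)v(n^g),\qquad v(n)v(k)=\mu(n,k)v(nk).
\]
If $c$ is the cocycle of $v$, then $\lambda(g,n)=c(g,n)/c(n^g,g)$ and
$\mu=c|_{N\times N}$. This defines a homomorphism
$\res:H^2(G,\bbT)\to\mathcal C(G,N)$.
We write $[u]\in H^2(G,\bbT)$ for the class of the on-site representation.

\begin{thm}\label{implement}
Let $\omega$ be a pure state which is invariant under translations and under $G$,
and which screens $N$.
Then for each $n\in N$ there is a unitary $W_n\in\pi(\caA_R)''$, unique up to a
phase, such that
\begin{equation}\label{W}
W_nAW_n^*=\beta^R_n(A),\qquad A\in\caA .
\end{equation}
There are phases $\lambda(g,n)$ and $\mu(n,k)$ with
\begin{equation}\label{lm}
U_gW_nU_g^*=\lambda(g,n)W_{n^g},\qquad W_nW_k=\mu(n,k)W_{nk}.
\end{equation}
The class of $(\lambda,\mu)$ in $\mathcal C(G,N)$ does not depend on the choice of
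the $W_n$.
\end{thm}

\begin{defn}
We denote this class by $\sigma_\omega$ and call it the \emph{half-chain index} of
$\omega$.
\end{defn}

\begin{thm}\label{props}
Let $\omega$ and $\omega_t$, $t\in[0,1]$, be states as in Theorem~\ref{implement}.
\begin{enumerate}
\item If $t\mapsto\omega_t$ is weak*-continuous and $\sup_t\delta_r(\omega_t)\to0$
as $r\to\infty$, then $\sigma_{\omega_0}=\sigma_{\omega_1}$.
\item The class $\res[u]$ is trivial.
\item If $\omega$ screens all of $G$, then $\sigma_\omega\in\res H^2(G,\bbT)$.
If $\omega$ has the split property, then $\sigma_\omega$ is the image under $\res$
of the cohomology class of \cite[Appendix B]{O}.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{sec:pfindex}.

\section{Hamiltonians with a charge gap}\label{sec:gap}

An interaction $\Phi$ assigns a self-adjoint $\Phi(X)\in\caA_X$ to each finite set
$X\subset\bbZ$. We always assume that there are $R,J<\infty$ with
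\begin{equation}\label{RJ}
\|\Phi(X)\|\le J\ \text{ for all }X,\qquad
\Phi(X)=0\ \text{ if }\operatorname{diam}X>R .
\end{equation}
It is invariant under a subgroup of $G$ if every $\Phi(X)$ is.
We write $\tau_t$ for the dynamics of $\Phi$.
A state $\omega$ is a ground state if it is $\tau$-invariant and the self-adjoint
operator $H_\omega$ defined by $e^{itH_\omega}A\Omega=\tau_t(A)\Omega$ is
nonnegative.
If $\Phi$ and $\omega$ are $N$-invariant, then $H_\omega$ commutes with $U_n$ for
$n\in N$.

\begin{defn}
An $N$-invariant ground state $\omega$ of an $N$-invariant interaction has an
\emph{$N$-charge gap} $\gamma>0$ if $H_\omega\ge\gamma$ on the orthogonal
complement of $\{\xi\in\caH: U_n\xi=\xi\text{ for all }n\in N\}$.
\end{defn}

Nothing is assumed about $H_\omega$ on the invariant vectors.
Its spectrum there may be all of $[0,\infty)$, and its kernel may have infinite
dimension.

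Let $I$ be a finite interval.
Its \emph{collar} $B$ of width $r$ consists of the $r$ sites to the left and the
$r$ sites to the right of $I$.
Since $\caA_{I\cup B}$ is a matrix algebra, the GNS space of any state factorizes as
\[
\caH=\caH_I\otimes\caH_B\otimes\caH_C ,
\]
where $B(\caH_C)$ is the commutant of $\caA_{I\cup B}$.
It contains all observables outside $I\cup B$.
We denote the reduced density matrices of $\Omega$ by $\rho_I$, $\rho_B$,
$\rho_{IB}$ and $\rho_{IC}$.
The mutual information $\caI(I:B)$ is the relative entropy of $\rho_{IB}$ with
respect to $\rho_I\otimes\rho_B$.

Our main estimate requires neither purity nor translation invariance.

\begin{thm}\label{main}
Let $N$ be compact, and let $\omega$ be a ground state with an $N$-charge gap
$\gamma$. There is a constant $C$, depending only on $R$, $J$ and $\gamma$, such
that for all finite intervals $I$, all $r\ge1$ and all $n\in N$,
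\begin{equation}\label{mainest}
\bigl\|\rho_{IC}-u_I(n)\rho_{IC}u_I(n)^*\bigr\|_1
\le C\sqrt{\frac{1+\caI(I:B)}{r}} .
\end{equation}
\end{thm}

The proof is given in Section~\ref{sec:pfmain}.
For a translation invariant state $\omega$, let $\caS_L(\omega)$ be the entropy of
$L$ consecutive sites, and $s(\omega)=\lim_L\caS_L(\omega)/L$ the mean entropy.
By strong subadditivity, both $\caS_{L+1}-\caS_L$ and $\caS_L/L$ decrease to $s$.

\begin{cor}\label{screen}
If $\omega$ in Theorem~\ref{main} is translation invariant, then the left hand side
of \eqref{mainest} is at most
\[
\varepsilon_r(\omega):=C\Bigl(\frac1r+2\Bigl(\frac{\caS_r(\omega)}{r}-s(\omega)\Bigr)\Bigr)^{1/2}
\]
for every $I$. Moreover $\delta_r(\omega)\le\varepsilon_r(\omega)\to0$, so $\omega$
screens $N$.
\end{cor}

\begin{proof}
The mutual information between adjacent intervals of lengths $r$ and $L$ is
$\caS_r-(\caS_{L+r}-\caS_L)\le\caS_r-rs$.
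Let $B_1,B_2$ be the two parts of $B$. By the chain rule,
\[
\caI(I:B)\le\caI(I:B_1)+\caI(I\cup B_1:B_2)\le2(\caS_r-rs).
\]
This gives the first claim.
A local observable $A$ supported outside $[-r,-1]$ is supported in
$(-\infty,-r-1]\cup[0,L]$ for large $L$.
With $I=[0,L]$, it acts on $\caH_I\otimes\caH_C$, and
$\beta^R_n(A)=u_I(n)Au_I(n)^*$. This gives the second claim.
\end{proof}

Thus, for finite $G$, the index $\sigma_\omega$ is defined for every pure ground
state which is invariant under translations and $G$ and has an $N$-charge gap.
We classify such states by the following paths.

\begin{defn}\label{path}
A family $(\Phi_t,\omega_t)$, $t\in[0,1]$, is a \emph{path with an $N$-charge gap}
if the following hold.
\begin{enumerate}
\item Each $\Phi_t$ is invariant under translations and $G$, and satisfies
\eqref{RJ} with $R,J$ independent of $t$.
\item Each $\omega_t$ is a pure ground state of $\Phi_t$, invariant under
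translations and $G$, and $t\mapsto\omega_t$ is weak*-continuous.
\item Each $\omega_t$ has an $N$-charge gap $\gamma>0$ independent of $t$.
\item The mean entropy $s(\omega_t)$ is continuous in $t$.
\end{enumerate}
\end{defn}

Condition 2 is automatic if the $\Phi_t(X)$ are continuous in $t$ and each $\Phi_t$
has a unique ground state.
Condition 4 holds if the entropy of intervals grows sublinearly in each $\omega_t$.
No differentiability is required.

\begin{thm}\label{stable}
Let $G$ be finite. The index $\sigma_{\omega_t}$ is constant along every path with
an $N$-charge gap. If it does not belong to $\res H^2(G,\bbT)$, then no state on the
path has a $G$-charge gap.
\end{thm}

\begin{proof}
The functions $t\mapsto\caS_r(\omega_t)/r-s(\omega_t)$ are continuous and decrease
to $0$ as $r\to\infty$. By Dini's theorem the convergence is uniform.
Now apply Corollary~\ref{screen} and parts 1 and 3 of Theorem~\ref{props}.
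\end{proof}

The second statement describes the phases called intrinsically gapless in
\cite{TVV}. For $G=\bbZ_4=\langle g\rangle$ and $N=\langle g^2\rangle$, it applies
whenever $\lambda(g,g^2)=-1$.

Corollary~\ref{screen} and part 2 of Theorem~\ref{props} give the following theorem.

\begin{thm}\label{lsm}
Let $G$ be finite and suppose that $\res[u]$ is nontrivial.
Let $\Phi$ be invariant under translations and $G$.
Then no pure ground state which is invariant under translations and $G$ has an
$N$-charge gap.
\end{thm}

For half-odd-integer spin, let $G=\bbZ_2\times\bbZ_2$ be the group of
$\pi$-rotations, and let $N$ be generated by one rotation $n$.
If $g$ is another rotation, then $u(g)u(n)u(g)^*=-u(n)$.
This sign is not changed by \eqref{rephase}, so Theorem~\ref{lsm} applies.

We now turn to plateaux.
Let $q$ be a self-adjoint $d\times d$ matrix with integer spectrum, and $q_x$ its
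copy at the site $x$. We take $G=N=\bbR/2\pi\bbZ$ and $u(\theta)=e^{i\theta q}$.
Let $\Phi$ be invariant under translations and $N$.
For $h\in\bbR$, let $\Phi_h$ be obtained from $\Phi$ by adding the on-site terms
$-hq_x$.
Let $E(h)$ be the minimum of the mean energy of $\Phi_h$ over translation invariant
states, that is, the ground state energy per site.
A \emph{plateau with filling $\nu$} is an open interval on which $-E'(h)=\nu$.

\begin{thm}\label{plateau}
Let $h$ belong to a plateau with filling $\nu$.
\begin{enumerate}
\item Let $\omega$ be an ergodic translation invariant ground state of $\Phi_h$.
Then the distributions of $\sum_{x=0}^{L-1}(q_x-\nu)$, $L\ge1$, form a tight family.
If $\nu\notin\bbZ$, there is a function $F$ of finitely many $q_x$ such that
$\omega(F)=0$ and
\begin{equation}\label{lro}
\lim_{L\to\infty}\frac1L\sum_{x=0}^{L-1}e^{2\pi i\nu x}\,
\omega\bigl(F^*\zeta_x(F)\bigr)>0 .
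\end{equation}
\item If $\Phi_h$ has a ground state which is a factor state and is invariant under
$\zeta_\ell$, then $\ell\nu\in\bbZ$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:pfplateau}.
Corollary~\ref{intro} is the case $q=S+S^3$, where $\nu=S+m$ is congruent to
$-(S-m)$ modulo $\bbZ$.

\begin{rem}
By the Jordan--Wigner transformation, Theorem~\ref{plateau} applies also to lattice
fermions with a finite range interaction conserving the particle number.
The theorem does not decide whether $\nu$ can be irrational; in that case it forces
incommensurate order.
We also do not claim that $\sigma_\omega$ is a complete invariant, and we do not
treat antiunitary symmetries.
\end{rem}

\section{Proof of Theorem \ref{implement} and Theorem \ref{props}}\label{sec:pfindex}

\begin{proof}[Proof of Theorem \ref{implement}]
Two factor states on $\caA$ are quasi-equivalent if the norm of their difference
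outside a finite set can be made arbitrarily small \cite[Corollary 2.6.11]{BR1}.
Hence the pure states $\omega$ and $\omega\circ\beta^R_n$ are unitarily equivalent,
and there is a unitary $W_n$ on $\caH$ satisfying \eqref{W}.
It is unique up to a phase because $\pi$ is irreducible.
Since $\beta_g\beta^R_n\beta_g^{-1}=\beta^R_{n^g}$ and
$\beta^R_n\beta^R_k=\beta^R_{nk}$, uniqueness gives \eqref{lm}.
Replacing $W_n$ by $b(n)W_n$ multiplies $(\lambda,\mu)$ by the pair \eqref{rephase}.

It remains to show $W_n\in\pi(\caA_R)''$.
Write $\caH=\caH_{[-r,-1]}\otimes\caH'$.
By irreducibility, $\caA_{\bbZ\setminus[-r,-1]}$ generates $B(\caH')$.
The vector $W_n\Omega$ represents the state $\omega\circ\beta^R_{n^{-1}}$.
So the reduced density matrices of $\Omega$ and $W_n\Omega$ on $\caH'$ differ by at
most $\delta_r(\omega)$ in trace norm, and their fidelity is at least
$1-\delta_r(\omega)/2$.
By Uhlmann's theorem \cite{U} there is a unitary $w_n\in\caA_{[-r,-1]}$ with
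\begin{equation}\label{uhl}
\|W_n\Omega-w_n\Omega\|\le\sqrt{\delta_r(\omega)} .
\end{equation}
By uniqueness, $W_n=z\,u_{[0,2r-1]}(n)\,T^{2r}W_nT^{-2r}$ for some $z\in\bbT$.
Set
\[
v_r=z\,u_{[0,2r-1]}(n)\,\zeta_{2r}(w_n)\in\caA_R .
\]
Every $A\in\caA_{(-\infty,r-1]}$ commutes with $T^{2r}W_nT^{-2r}$ and with
$\zeta_{2r}(w_n)$. Therefore
\[
\|(W_n-v_r)A\Omega\|=\|A\,T^{2r}(W_n-w_n)\Omega\|\le\|A\|\sqrt{\delta_r(\omega)} .
\]
Thus $v_r\to W_n$ strongly, and $W_n\in\pi(\caA_R)''$.
\end{proof}

For the stability we need to know that the index takes discrete values.

\begin{lem}\label{discrete}
Let $(\lambda,\mu)$ and $(\lambda',\mu')$ be obtained from two states as in
Theorem~\ref{implement}.
If $|\lambda-\lambda'|\le\frac12$ and $|\mu-\mu'|\le\frac12$ everywhere, then the
two pairs have the same class.
\end{lem}

\begin{proof}
From \eqref{lm} we obtain, for both pairs,
\begin{align*}
\mu(n,k)\mu(nk,j)&=\mu(k,j)\mu(n,kj),\\
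\lambda(g,n)\lambda(g,k)\mu(n^g,k^g)&=\mu(n,k)\lambda(g,nk).
\end{align*}
Write $\lambda'/\lambda=e^{il}$ and $\mu'/\mu=e^{im}$ with $|l|,|m|\le1$.
Each identity has at most five factors, and $5<2\pi$.
So $(l,m)$ satisfies the additive form of both.
Put $a(n)=|N|^{-1}\sum_jm(n,j)$.
Averaging the first identity over $j$ gives $m(n,k)=a(n)+a(k)-a(nk)$.
The second one then says that $n\mapsto l(g,n)+a(n^g)-a(n)$ is a homomorphism from
the finite group $N$ to $\bbR$. Hence it vanishes.
The quotient of the two pairs is therefore \eqref{rephase} with $b=e^{ia}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{props}]
1. Let $\epsilon=1/20$, and fix $r$ with $2\sqrt{\delta_r(\omega_t)}\le\epsilon$ for
all $t$. Call a family of unitaries $w_n\in\caA_{[-r,-1]}$, $n\in N$,
\emph{adapted} to $\omega_t$ if
\begin{equation}\label{adapted}
\bigl\|\omega_t\circ\beta^R_{n^{-1}}-\omega_t(w_n^*\,\cdot\,w_n)\bigr\|\le\epsilon,
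\qquad n\in N .
\end{equation}
Adapted families exist by \eqref{uhl}.

Let $(w_n)$ be adapted.
In an irreducible representation, the states given by unit vectors $\xi,\xi'$ have
distance $2(1-|\langle\xi,\xi'\rangle|^2)^{1/2}$.
So the phases of the $W_n$ can be chosen such that
$\|W_n\Omega-w_n\Omega\|\le\epsilon$.
We apply \eqref{lm} to $\Omega$ and use that $W_n$ commutes with $w_k$. This gives
\begin{equation}\label{local}
\bigl|\mu(n,k)-\omega_t(w_{nk}^*w_kw_n)\bigr|\le3\epsilon,\qquad
\bigl|\lambda(g,n)-\omega_t\bigl(w_{n^g}^*\beta_g(w_n)\bigr)\bigr|\le2\epsilon .
\end{equation}

Now let $t_j\to t$, and let $(w_n^{(j)})$ be adapted to $\omega_{t_j}$.
Since $\caA_{[-r,-1]}$ is finite dimensional, $w^{(j)}_n\to w_n$ along a
subsequence.
The inequality \eqref{adapted} passes to weak* limits, so $(w_n)$ is adapted to
$\omega_t$.
The expectation values in \eqref{local} converge.
Hence the pairs obtained for $\omega_{t_j}$ and $\omega_t$ differ by at most
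$6\epsilon+o(1)$.
By Lemma~\ref{discrete}, $\sigma_{\omega_{t_j}}=\sigma_{\omega_t}$ for large $j$ in
the subsequence.
As the sequence was arbitrary, the index is locally constant, and so it is constant.

2. The unitaries $W_n'=u_{\{0\}}(n)\,TW_nT^*$ also satisfy \eqref{W}.
Moreover $TW_nT^*$ commutes with $\caA_{\{0\}}$, and $T$ commutes with $U_g$.
So the pair of $(W'_n)$ is the product of the pair of $u$ and the pair of $(W_n)$.
This means $\sigma_\omega=\res[u]\cdot\sigma_\omega$.

3. In both cases there are unitaries $W_g\in\pi(\caA_R)''$ implementing $\beta^R_g$
for all $g\in G$.
In the first case this is Theorem~\ref{implement} with $N=G$.
In the second case $\pi(\caA_R)''$ is a type I factor, and $g\mapsto W_g$ is the
projective representation of \cite{O}.
The unitary $W_g^*U_g$ commutes with $\caA_R$, hence with $W_n$.
Thus $U_gW_nU_g^*=W_gW_nW_g^*$, and $(\lambda,\mu)$ is the pair of the projective
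representation $W$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:pfmain}

Fix $I$, $r$ and $n$, and put $\Lambda=I\cup B$.
All constants in this section depend only on $R$, $J$ and $\gamma$.
Let $\tau^\Lambda_t=\Ad e^{itH_\Lambda}$, where
$H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$.
We need the Lieb--Robinson bound in a completely bounded form.

\begin{lem}\label{LR}
Define $D_t:\caA_I\to\caA$ by $D_t(a)=\tau_t(a)-\tau_t^\Lambda(a)$.
There are constants $C_0,v>0$ such that
\[
\|D_t\|_{\rm cb}\le\min\bigl\{2,\ C_0|t|e^{v|t|-r}\bigr\},\qquad t\in\bbR .
\]
\end{lem}

The proof is in Appendix~\ref{app}.
For an operator $O$ on $\caH_I\otimes\caH_C$, the Haagerup norm is
\[
\|O\|_h=\inf\Bigl\|\sum_ja_ja_j^*\Bigr\|^{1/2}\Bigl\|\sum_jc_j^*c_j\Bigr\|^{1/2},
\]
where the infimum is over all finite sums $O=\sum_ja_j\otimes c_j$ with
$a_j\in\caA_I$ and $c_j\in B(\caH_C)$.
We abbreviate
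\[
\rho=\rho_{IC},\qquad\tilde\rho=u_I(n)\rho\,u_I(n)^* .
\]
The next lemma is the only place where the charge gap is used.

\begin{lem}\label{cluster}
There are constants $C_1,\kappa>0$ such that for every self-adjoint $O$ on
$\caH_I\otimes\caH_C$,
\[
|\Tr(\rho-\tilde\rho)O|\le C_1e^{-\kappa r}\|O\|_h .
\]
\end{lem}

\begin{proof}
Write $O=\sum_ja_j\otimes c_j$, and set
\[
\hat a_j=a_j-\beta_{n^{-1}}(a_j),\qquad
M=2\Bigl\|\sum_ja_ja_j^*\Bigr\|^{1/2}\Bigl\|\sum_jc_j^*c_j\Bigr\|^{1/2}.
\]
The operator $\hat O=\sum_j\hat a_jc_j=O-u_I(n)^*Ou_I(n)$ is self-adjoint, and
$\|\sum_j\hat a_j\hat a_j^*\|^{1/2}\|\sum_jc_j^*c_j\|^{1/2}\le M$.
Consider
\[
F(t)=\sum_j\langle\Omega,\tau_t(\hat a_j)c_j\Omega\rangle
=\sum_j\langle\hat a_j^*\Omega,e^{-itH_\omega}c_j\Omega\rangle .
\]
The number $F(0)=\Tr(\rho-\tilde\rho)O$ is real.

The Haar average of $\beta_k(\hat a_j^*)$ over $k\in N$ is zero.
So $\hat a_j^*\Omega$ is orthogonal to the $N$-invariant vectors.
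By the charge gap and the spectral theorem,
\begin{equation}\label{spec}
F(t)=\int_{[\gamma,\infty)}e^{-itE}\,d\mathfrak m(E)
\end{equation}
with a complex measure $\mathfrak m$ of total variation at most
$\sum_j\|\hat a_j^*\Omega\|\|c_j\Omega\|\le M$.

Each $c_j$ commutes with $\caA_\Lambda$. Hence
$\sum_j\tau^\Lambda_t(\hat a_j)c_j=e^{itH_\Lambda}\hat Oe^{-itH_\Lambda}$ is
self-adjoint, and it does not contribute to $\RIm F(t)$. Therefore
\begin{equation}\label{imag}
|\RIm F(t)|\le\Bigl|\sum_j\langle D_t(\hat a_j)^*\Omega,c_j\Omega\rangle\Bigr|
\le\|D_t\|_{\rm cb}\,M .
\end{equation}
Here we applied $D_t$ entrywise to the row matrix $(\hat a_j)_j$.

For $\alpha>0$ we have
\[
\lim_{\epsilon\downarrow0}\int_{|t|>\epsilon}e^{-itE}e^{-\alpha t^2}\frac{dt}{\pi t}
=-i\erf\Bigl(\frac{E}{2\sqrt\alpha}\Bigr),
\]
and the truncated integrals are bounded uniformly in $E$ and $\epsilon$.
So \eqref{spec} gives
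\[
\int_\bbR\RIm F(t)\,e^{-\alpha t^2}\frac{dt}{\pi t}
=-\RRe\int\erf\Bigl(\frac{E}{2\sqrt\alpha}\Bigr)d\mathfrak m(E).
\]
Since $0\le1-\erf x\le e^{-x^2}$ for $x\ge0$, we obtain from \eqref{imag}
\[
|F(0)|\le Me^{-\gamma^2/4\alpha}
+M\int_\bbR\|D_t\|_{\rm cb}\,e^{-\alpha t^2}\frac{dt}{\pi|t|}.
\]
Take $t_0=r/2v$ and $\alpha=\gamma/2t_0$, and split the integral at $|t|=t_0$.
By Lemma~\ref{LR},
\[
|F(0)|\le M\Bigl(e^{-\gamma t_0/2}+\frac{2C_0t_0}{\pi}e^{-r/2}
+\frac{4}{\pi\gamma t_0}e^{-\gamma t_0/2}\Bigr).
\]
This proves the lemma with $\kappa=\min\{1/4,\gamma/4v\}$.
\end{proof}

To construct test operators of small Haagerup norm, we convert the mutual
information into an operator inequality.

\begin{lem}\label{smooth}
Let $K>1$ and $\eta=\bigl(2(1+\caI(I:B))/\log K\bigr)^{1/2}$.
There is a vector $\Omega'\in\caH$ with $\|\Omega-\Omega'\|\le\eta$ whose reduced
density matrix on $\caH_I\otimes\caH_B$ satisfies
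\begin{equation}\label{dom}
\rho'_{IB}\le K\rho_I\otimes\rho_B .
\end{equation}
\end{lem}

The proof is in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma~\ref{smooth} with $K=e^{\kappa r}$.
Let $(e_i)$ be an orthonormal eigenbasis of $\rho_I$ with eigenvalues $p_i$, and let
$(f_k)$ be an orthonormal basis of $\caH_B$.
Transposes refer to these bases.
Inverses of nonnegative matrices are taken on their supports.

Write $\Omega'=\sum_{i,k}e_i\otimes f_k\otimes\xi_{ik}$, and define
\begin{align*}
Z'&:\caH_B\to\caH_I\otimes\caH_C,& Z'f_k&=\sum_ie_i\otimes\xi_{ik},\\
Y&:\caH_I\otimes\caH_B\to\caH_C,& Y(e_i\otimes f_k)&=\xi_{ik}.
\end{align*}
Define $Z$ from $\Omega$ in the same way as $Z'$. Then
\[
ZZ^*=\rho,\qquad Z^*Z=\rho_B^{\mathsf T},\qquad
Y^*Y=(\rho'_{IB})^{\mathsf T},\qquad\|Z-Z'\|_2\le\eta .
\]
We set
\[
y=Z'^*Z',\qquad z=\eta^2Z^*Z,\qquad V=Z'(y+z)^{-1/2},\qquad P=VV^* .
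\]
The operator $V$ is a contraction, so $0\le P\le1$.

First we show that $P$ almost supports $\rho$.
The identity $y-y(y+z)^{-1}y=z-z(y+z)^{-1}z$ gives
\[
\|(1-P)^{1/2}Z'\|_2^2=\Tr\bigl(y-y(y+z)^{-1}y\bigr)\le\Tr z=\eta^2 .
\]
By the triangle inequality, $\|(1-P)^{1/2}Z\|_2\le2\eta$. That is,
\begin{equation}\label{support}
\Tr(1-P)\rho\le4\eta^2 .
\end{equation}

Next let $X$ be a self-adjoint contraction on $\caH_B$. We claim that
\begin{equation}\label{hnorm}
\|VXV^*\|_h\le\sqrt K/\eta .
\end{equation}
Write $V=\sum_ie_i\otimes V_i$ with $V_i:\caH_B\to\caH_C$.
By \eqref{dom}, $V_i=0$ whenever $p_i=0$.
Summing only over indices with $p_i,p_j>0$, we have
\[
VXV^*=\sum_{i,j}a_{ij}\otimes c_{ij},\qquad
a_{ij}=p_j^{1/2}|e_i\rangle\langle e_j|,\qquad c_{ij}=p_j^{-1/2}V_iXV_j^* .
\]
Since $\sum_jp_j=1$, we have $\sum_{i,j}a_{ij}a_{ij}^*\le1$.
Since $\sum_iV_i^*V_i=V^*V\le1$, we have
\[
\sum_{i,j}c_{ij}^*c_{ij}\le\sum_jp_j^{-1}V_jV_j^*
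=Y\bigl(\rho_I\otimes(y+z)\bigr)^{-1}Y^* .
\]
Transposing \eqref{dom} gives
\[
Y^*Y\le K\rho_I\otimes Z^*Z\le K\eta^{-2}\rho_I\otimes(y+z).
\]
So $\|Y(\rho_I\otimes(y+z))^{-1}Y^*\|\le K\eta^{-2}$. This proves \eqref{hnorm}.

We apply Lemma~\ref{cluster} to $O=VXV^*$ and take the supremum over $X$.
This gives
\[
\|V^*(\rho-\tilde\rho)V\|_1\le\epsilon:=C_1e^{-\kappa r/2}/\eta .
\]
Consequently $\|P(\rho-\tilde\rho)P\|_1\le\epsilon$ and
$|\Tr P(\rho-\tilde\rho)|\le\epsilon$.
With \eqref{support}, the latter gives $\Tr(1-P)\tilde\rho\le4\eta^2+\epsilon$.

For any density matrix $\varrho$ we have
$\varrho-P\varrho P=(1-P)\varrho+P\varrho(1-P)$, and hence
$\|\varrho-P\varrho P\|_1\le2(\Tr(1-P)\varrho)^{1/2}$.
Using this for $\rho$ and for $\tilde\rho$, we conclude that
\[
\|\rho-\tilde\rho\|_1\le\epsilon+4\eta+2\sqrt{4\eta^2+\epsilon}
\le8\eta+\epsilon+2\sqrt\epsilon .
\]
Finally $\eta^2=2(1+\caI(I:B))/\kappa r\ge2/\kappa r$.
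So $\epsilon\le C_1(\kappa r/2)^{1/2}e^{-\kappa r/2}$, which is at most a constant
times $1/r$. This proves \eqref{mainest}.
\end{proof}

\section{Proof of Theorem \ref{plateau}}\label{sec:pfplateau}

The ground state is now not assumed to be pure.
We therefore construct the charge of the half chain as a random variable instead of
an operator. It is the function $-f$ in the following lemma, which belongs to the
theory of tight cocycles \cite{S,MS,AGL}. A proof is included in
Appendix~\ref{app}.

\begin{lem}\label{cocycle}
Let $\sfS$ be an invertible ergodic measure preserving transformation of a standard
probability space $(\mathsf X,\bbP)$.
Let $q:\mathsf X\to\bbZ$ be bounded and measurable with mean $\nu$, and put
$Q_L=\sum_{x=0}^{L-1}q\circ\sfS^x$. Suppose that
\begin{equation}\label{atom}
\inf_{L\ge1}\ \max_{k\in\bbZ}\ \bbP(Q_L=k)>0 .
\end{equation}
Then $(Q_L-\nu L)_{L\ge1}$ is tight, and there is a measurable
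$f:\mathsf X\to\bbR$ with $q-\nu=f\circ\sfS-f$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{plateau}]
1. We first show that $\omega$ has a charge gap.
A translation invariant state is a ground state if and only if it minimizes the mean
energy \cite[Theorem 6.2.58]{BR2}.
The mean energy of $\Phi_{h'}$ in $\omega$ is an affine function of $h'$ with slope
$-\omega(q_0)$. It lies above $E$ and touches it at $h$.
Hence $\omega(q_0)=\nu$, and this function equals $E$ on the whole plateau.
So there is $\gamma>0$ such that $\omega$ is a ground state of $\Phi_{h'}$ for all
$|h'-h|\le\gamma$.

The dynamics of $\Phi_{h'}$ is $\tau_t\circ\beta_{(h-h')t}$, where $\tau$ is the
dynamics of $\Phi_h$. It follows that $\omega$ is $N$-invariant.
Write $U_\theta=e^{i\theta Q_\omega}$.
On the eigenspace $Q_\omega=k$, the ground state condition reads
$H_\omega+(h-h')k\ge0$ for all $|h'-h|\le\gamma$.
Thus $H_\omega\ge\gamma|k|$ there, and $\omega$ has an $N$-charge gap $\gamma$.

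By Corollary~\ref{screen} we can fix $r$ with $\varepsilon_r(\omega)\le1$.
Let $I=[0,L-1]$, let $\Pi_k$ be the spectral projections of $\sum_{x\in I}q_x$, and
put $\pi_k=\omega(\Pi_k)$.
Averaging over $\theta$, we obtain
\[
\Bigl\|\rho_{IC}-\sum_k\Pi_k\rho_{IC}\Pi_k\Bigr\|_1\le1 .
\]
Let $P_0$ be the support projection of $\rho_{IC}$.
Its rank is at most $\dim\caH_B=d^{2r}$.
Since $\Pi_k\rho_{IC}\Pi_k\le\pi_k\Pi_k$, we get
\begin{equation}\label{bigatom}
\frac12\le\sum_k\Tr\bigl(P_0\Pi_k\rho_{IC}\Pi_k\bigr)
\le\sum_k\pi_k\Tr(P_0\Pi_k)\le d^{2r}\max_k\pi_k
\end{equation}
for every $L$.

The restriction of $\omega$ to the abelian algebra generated by the $q_x$ is a
probability measure $\bbP$ on sequences of eigenvalues of $q$.
It is invariant under the shift $\sfS$, where $\zeta_1(F)=F\circ\sfS$.
It is ergodic, because ergodicity of $\omega$ is equivalent to clustering in the
mean. By \eqref{bigatom}, Lemma~\ref{cocycle} applies, and it gives the tightness.

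Put $\psi=e^{2\pi if}$. As $q$ is integer valued,
$\psi\circ\sfS=e^{-2\pi i\nu}\psi$.
If $\nu\notin\bbZ$, then $\psi$ has mean zero.
So there is a function $F$ of finitely many $q_x$ with mean zero and
$\langle\psi,F\rangle_{L^2(\bbP)}\ne0$.
By the mean ergodic theorem, the limit in \eqref{lro} is the squared norm of the
projection of $F$ onto the eigenspace containing $\psi$.
It is at least $|\langle\psi,F\rangle|^2>0$.

2. Regard $\ell$ consecutive sites as one site.
Averaging over translations shows that the ground state energy per new site is
$\ell E(h)$. So the new chain has a plateau with filling $\ell\nu$.
The given state $\omega$ is a translation invariant factor state of the new chain.
It is therefore clustering \cite[Theorem 2.6.10]{BR1}, and in particular ergodic.
The limit in \eqref{lro} then vanishes for every local $F$ with $\omega(F)=0$.
By part 1, $\ell\nu\in\bbZ$.
\end{proof}

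\section{The index for critical Ising chains}\label{sec:ising}

We apply Theorem~\ref{stable} to the example of \cite{SPV}.
Each site carries two qubits, with Pauli matrices $X_x,Z_x$ and
$\tilde X_x,\tilde Z_x$.
The group $G=\bbZ_2\times\bbZ_2$ is generated by $g$ and $n$, with $u(g)=X$ and
$u(n)=\tilde X$. We take $N=\langle n\rangle$.
Let $\Phi_0$ and $\Phi_1$ be the interactions of the formal Hamiltonians
\begin{align*}
H_0&=-\sum_x\bigl(Z_xZ_{x+1}+X_x+\tilde X_x\bigr),\\
H_1&=-\sum_x\bigl(Z_xZ_{x+1}+\tilde Z_{x-1}X_x\tilde Z_x+Z_x\tilde X_xZ_{x+1}\bigr).
\end{align*}
The critical Ising chain has a unique ground state \cite{AM}, and it is gapless.
Let $\omega_0$ be the product of this state with the state in which all
$\tilde X_x=1$.
It is a pure ground state of $\Phi_0$, invariant under translations and $G$, with
$N$-charge gap $2$.

Let $\alpha$ be the automorphism which fixes all $Z_x,\tilde Z_x$ and satisfies
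\[
\alpha(X_x)=\tilde Z_{x-1}X_x\tilde Z_x,\qquad
\alpha(\tilde X_x)=Z_x\tilde X_xZ_{x+1}.
\]
It commutes with translations and with $G$, and it maps the terms of $H_0$ to those
of $H_1$. So $\omega_1=\omega_0\circ\alpha^{-1}$ is a ground state of $\Phi_1$ with
the same properties and the same excitation spectrum.

\begin{thm}
No path with an $N$-charge gap, in the sense of Definition~\ref{path}, connects
$(\Phi_0,\omega_0)$ to $(\Phi_1,\omega_1)$.
\end{thm}

\begin{proof}
As $G$ is abelian, $\lambda(g,n)$ depends only on the index.
By \eqref{lm}, it is the eigenvalue of $U_g$ on $W_n\Omega$.

We have $\omega_0\circ\beta_n^R=\omega_0$.
So for $\omega_0$ the vector $W_n\Omega$ is a multiple of $\Omega$, and
$\lambda(g,n)=1$.

For $\omega_1$ we have $Z_x\tilde X_xZ_{x+1}\Omega=\Omega$ for all $x$.
Hence $u_{[0,L]}(n)\Omega=Z_0Z_{L+1}\Omega$.
Taking $L$ large, we get $\omega_1(\beta^R_n(A))=\omega_1(Z_0AZ_0)$ for every local
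$A$. So $W_n\Omega$ is a multiple of $Z_0\Omega$, and $\lambda(g,n)=-1$.

The claim now follows from Theorem~\ref{stable}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{LR}, Lemma \ref{smooth} and Lemma \ref{cocycle}}\label{app}

\begin{proof}[Proof of Lemma \ref{LR}]
The bound $2$ holds because $D_t$ is a difference of two $*$-homomorphisms.
Let $h_\partial$ be the sum of the $\Phi(X)$ for which $X$ meets both $\Lambda$ and
its complement. The number of nonzero terms is bounded in terms of $R$, and each has
distance at least $r-R$ from $I$.
By Duhamel's formula,
\[
D_t(a)=i\int_0^t\tau_{t-s}\circ\tau^\Lambda_s
\bigl([\tau^\Lambda_{-s}(h_\partial),a]\bigr)\,ds,\qquad a\in\caA_I .
\]
The Lieb--Robinson bound \cite{NS} gives constants $C',v$, depending only on $R$ and
$J$, such that
\[
\|[\tau^\Lambda_{-s}(h_\partial),w]\|\le C'e^{v|s|-r}
\]
for all unitaries $w\in\caA_I$.
Let $h_s$ be the Haar average of $w\tau^\Lambda_{-s}(h_\partial)w^*$ over these
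unitaries. It commutes with $\caA_I$, and
$\|\tau^\Lambda_{-s}(h_\partial)-h_s\|\le C'e^{v|s|-r}$.
Therefore the map
\[
a\mapsto[\tau^\Lambda_{-s}(h_\partial),a]=[\tau^\Lambda_{-s}(h_\partial)-h_s,a]
\]
has completely bounded norm at most $2C'e^{v|s|-r}$.
Integration over $s$ gives the claim with $C_0=2C'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Put $\varrho=K\rho_I\otimes\rho_B$, and let $\Delta$ be the positive part of
$\rho_{IB}-\varrho$. Then $\rho_{IB}\le\varrho+\Delta$.
Let $\Pi$ be the support projection of $\Delta$, and set $p=\Tr\rho_{IB}\Pi$ and
$p'=\Tr(\rho_I\otimes\rho_B)\Pi$.
We have $\Tr\Delta=p-Kp'$, so $\Tr\Delta\le p$ and $p'\le p/K$.
By monotonicity of the relative entropy under the measurement $\{\Pi,1-\Pi\}$,
\[
\caI(I:B)\ge p\log\frac p{p'}+(1-p)\log\frac{1-p}{1-p'}\ge p\log K-1 .
\]
Hence $\Tr\Delta\le\eta^2/2$.

Following \cite{DR}, let $\Gamma=\varrho^{1/2}(\varrho+\Delta)^{-1/2}$ and
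$\Omega'=\Gamma\Omega$.
Then $\Gamma$ is a contraction, and
$\rho'_{IB}=\Gamma\rho_{IB}\Gamma^*\le\varrho$, which is \eqref{dom}.
Put $\RRe\Gamma=(\Gamma+\Gamma^*)/2\le1$. We have
\begin{align*}
\tfrac12\|\Omega-\Omega'\|^2&\le\Tr(1-\RRe\Gamma)\rho_{IB}
\le\Tr(1-\RRe\Gamma)(\varrho+\Delta)\\
&=\Tr(\varrho+\Delta)-\Tr\varrho^{1/2}(\varrho+\Delta)^{1/2}\le\Tr\Delta .
\end{align*}
The last step uses $(\varrho+\Delta)^{1/2}\ge\varrho^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cocycle}]
Define unitaries on $L^2(\bbP)$ by $V_\theta\xi=e^{i\theta q}\cdot(\xi\circ\sfS)$.
Then $V_\theta^L\xi=e^{i\theta Q_L}\cdot(\xi\circ\sfS^L)$. Put
\[
\phi_L(\theta)=\bbE\,e^{i\theta Q_L}=\langle1,V_\theta^L1\rangle .
\]
By \eqref{atom}, the integral
$\int_0^{2\pi}|\phi_L(\theta)|^2\frac{d\theta}{2\pi}=\sum_k\bbP(Q_L=k)^2$ is bounded
below by a positive constant, uniformly in $L$.
By Wiener's lemma and dominated convergence, $V_\theta$ has an eigenvector for all
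$\theta$ in a set $\Theta$ of positive measure.
The modulus of an eigenvector is $\sfS$-invariant, so we may take it equal to $1$.

Fix $\epsilon>0$, and let $(\xi_j)$ be an $L^2$-dense sequence in the set of
functions of modulus $1$. The closed sets
\[
\Theta_j=\{\theta:\ |\langle\xi_j,V_\theta^L\xi_j\rangle|\ge1-\epsilon
\text{ for all }L\ge1\}
\]
cover $\Theta$. So one of them has positive measure.
By Steinhaus's theorem, $\Theta_j-\Theta_j$ contains a neighbourhood of $0$ for this
$j$.
For $\theta,\theta'\in\Theta_j$, both $V^L_\theta\xi_j$ and $V^L_{\theta'}\xi_j$ lie
within $\sqrt{2\epsilon}$ of $\bbT\xi_j$. Hence
\[
|\phi_L(\theta-\theta')|=|\langle V^L_{\theta'}\xi_j,V^L_\theta\xi_j\rangle|
\ge1-4\epsilon .
\]
As $\epsilon$ was arbitrary, the functions $|\phi_L|^2$ are equicontinuous at $0$.
They are the characteristic functions of $Q_L-Q'_L$, where $Q'_L$ is an independent
copy of $Q_L$. So these differences are tight.
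By the symmetrization inequality, $Q_L-m_L$ is tight, where $m_L$ is a median of
$Q_L$.

Choose $a$ with $\bbP(|Q_L-m_L|>a)<1/3$ for all $L$.
From $Q_{L+M}=Q_L+Q_M\circ\sfS^L$ we get $|m_{L+M}-m_L-m_M|\le3a$.
By Fekete's lemma, $\nu'=\lim m_L/L$ exists and $|m_L-\nu'L|\le3a$.
By the ergodic theorem, $\nu'=\nu$. Hence $Q_L-\nu L$ is tight.

The map $\hat\sfS(\mathsf x,y)=(\sfS\mathsf x,\,y+q(\mathsf x)-\nu)$ preserves the
product of $\bbP$ and Lebesgue measure on $\mathsf X\times\bbR$.
Choose $b$ with $\bbP(|Q_L-\nu L|\le b)\ge1/2$ for all $L$.
Let $\chi$ and $\chi'$ be the indicator functions of $\mathsf X\times[0,1]$ and
$\mathsf X\times[-b-1,b+1]$.
Then $\langle\chi,\chi'\circ\hat\sfS^L\rangle\ge1/2$ for all $L$.
By the mean ergodic theorem, there is a nonzero $\hat\sfS$-invariant function
$\Psi\in L^2(\mathsf X\times\bbR)$.
The integral $\int|\Psi(\mathsf x,y)|^2dy$ is $\sfS$-invariant, so it is almost
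surely a positive constant.
Let $f(\mathsf x)$ be the smallest median of the finite measure
$|\Psi(\mathsf x,y)|^2dy$.
The invariance of $\Psi$ gives $f\circ\sfS=f+q-\nu$.
\end{proof}

\end{document}
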